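\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,left=2.75cm,right=2.75cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\type}{\operatorname{type}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{The Aharoni--Berger and Drisko problems for three matchings in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_1,M_2,M_3$ be matchings of size $n$ in an arbitrary graph. We show that (i) if their union is connected and $a_1+a_2+a_3=n-1$, then some matching takes exactly $a_i$ edges from each $M_i$, and (ii) if $a_1+a_2+a_3\geq 2n-1$, then some matching of size $n$ takes at most $a_i$ edges from each $M_i$, apart from an explicit list of triples, all of which are true exceptions. The first result is obtained from the cohomology of a vector bundle on a Pfaffian plane curve. As a corollary, for families with at most three distinct members, repeated any number of times, we prove the Aharoni--Berger conjecture in general graphs and the conjectured extension of Drisko's theorem to general graphs, including its dependence on the parity of $n$. Both conjectures remain open for arbitrary families.
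\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider a family of matchings in a graph, with repetitions allowed. A matching is \emph{rainbow} if its edges can be assigned to distinct members of the family that contain them. It is \emph{full} if every member is used. By a theorem of Drisko \cite{Dri}, in the form given by Aharoni and Berger \cite{AB}, any $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. Two conjectures describe what should happen in general graphs.

\begin{conj}[\cite{BGS,ABCHS}]\label{conj-drisko}
Any $2n$ matchings of size $n$ have a rainbow matching of size $n$. If $n$ is odd, then $2n-1$ matchings suffice.
\end{conj}

\begin{conj}[\cite{AB,ABCZ}]\label{conj-ab}
Any $n$ matchings of size $n$ have a rainbow matching of size $n-1$.
\end{conj}

Holmsen and Lee \cite{HL} proved that the complex of graphs with no matching of size $n$ is $(3n-3)$-Leray. From a refinement of this they derived a cooperative version of the bound $3n-2$ of \cite{ABCHS}, and they named the true threshold as a main open problem. The bound was lowered to $3n-3$ for $n\geq3$ in \cite{ABKK}. Towards Conjecture \ref{conj-ab}, Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS} found a rainbow matching of size $n-20n^{7/8}$ for large $n$. They also proved an asymptotic form of the related conjecture of \cite{GRWW} that $n-2$ matchings of size $n$ have a full rainbow matching.

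The standard extremal examples for these conjectures consist of two or three matchings, each repeated a suitable number of times. The union of two matchings is bipartite, so three is the first number at which odd cycles play a role. This case has its own literature. Arman, R\"odl and Sales \cite{ARS} asked which numbers of edges a matching can take from three perfect matchings on $2n$ vertices. Anastos, Fabian, M\"uyesser and Szab\'o \cite{AFMS} showed that any three numbers with sum at most $n-2$ are possible, and that $n-2$ is best possible in general. Boyadzhiyska, Christoph and Szab\'o \cite{BCS} reached the sum $n-1$ in bipartite graphs. See \cite{AD} for a related algorithmic problem.

In this paper we treat the sizes $n-1$ and $n$ for three matchings in an arbitrary graph. This falls short of Conjectures \ref{conj-drisko} and \ref{conj-ab} themselves. What we prove is their exact statements, for every $n$, for families with at most three distinct members.

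\subsection{Main results}
Let $M_1,M_2,M_3$ be matchings of size $n\geq1$. They need not be disjoint, distinct or perfect. Let $G$ be the multigraph whose edge set $E$ is their disjoint union, and give the edges of $M_i$ \emph{colour} $i$. The \emph{type} of a matching $N$ in $G$ is
\[
\type(N)=(|N\cap M_1|,\,|N\cap M_2|,\,|N\cap M_3|).
\]
We call $G$ \emph{decomposable} if it is the union of two vertex-disjoint subgraphs, each of which has the same positive number of edges in all three colours. A connected $G$ is indecomposable.

\begin{thm}\label{exact}
If $G$ is indecomposable, then every triple of non-negative integers with sum $n-1$ is the type of a matching in $G$.
\end{thm}

The sum $n-1$ cannot be raised, since two perfect matchings with no common edge admit no matching of type $(n-1,1,0)$. Our second result concerns matchings of size $n$.

\begin{thm}\label{full}
Let $a_1,a_2,a_3$ be non-negative integers with $a_1+a_2+a_3\geq2n-1$. Suppose that $G$ has no matching of size $n$ with at most $a_i$ edges of colour $i$ for each $i$. Then $G$ is not bipartite, and
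\begin{equation}\label{exception}
a_1+a_2+a_3=2n-1,\quad n\text{ is even},\quad \text{all $a_i$ are odd},\quad\text{and some $a_i$ equals }n-1.
\end{equation}
Conversely, every triple satisfying \eqref{exception} fails in this way for some $G$.
\end{thm}

The triple $(n-1,n-1,1)$ gives the known lower bound for even $n$ in Conjecture \ref{conj-drisko}; see \cite{BGS,ABCHS}.

The earlier work on three matchings \cite{AFMS,BCS} is based on switching along alternating paths. Our proof of Theorem \ref{exact} is algebraic. We encode $G$ by a skew-symmetric matrix of linear forms in three variables, and show that its submaximal Pfaffians span all forms of degree $n-1$. The Leray number in \cite{HL} corresponds to the Castelnuovo--Mumford regularity of the ideal generated by the matchings. We use instead the regularity of a sheaf on a single plane curve.

\subsection{Applications}
The two theorems combine to give the following.

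\begin{thm}\label{rainbow}
Consider a family of $m$ matchings of size $n$ in an arbitrary graph, with at most three distinct members.
\begin{enumerate}
\item If $m\geq2n$, or if $m=2n-1$ and $n$ is odd, there is a rainbow matching of size $n$.
\item If $m=n$, there is a rainbow matching of size $n-1$.
\item If $m=n-2$, there is a full rainbow matching.
\item If $m=n-1$ and the union of the matchings is connected or bipartite, there is a full rainbow matching.
\end{enumerate}
\end{thm}

Parts (1) and (2) are Conjectures \ref{conj-drisko} and \ref{conj-ab} for such families, and part (3) is the conjecture of \cite{GRWW} for them. For perfect matchings, part (3) is the theorem of \cite{AFMS} and the bipartite half of part (4) is the theorem of \cite{BCS}. To our knowledge, parts (1) and (2) and the connected half of part (4) are new for non-bipartite graphs.

\subsection{Outline of paper}
Section \ref{tools} collects the tools we need. In Section \ref{proof-exact} we state two propositions and deduce Theorem \ref{exact} from them. They are proved in Sections \ref{proof-rank} and \ref{proof-span}. Theorem \ref{full} is proved in Section \ref{proof-full} by a purely combinatorial argument. Theorem \ref{rainbow} is derived in Section \ref{applications}, and Section \ref{finals} has some closing remarks.

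\subsection{Notation}
An \emph{$r$-matching} is a matching with $r$ edges. We identify a subgraph with its edge set, and $V(N)$ is the set of vertices covered by $N$. Two parallel edges count as a cycle of length two. The colour of an edge $e$ is $c(e)$. For triples we write $|a|=a_1+a_2+a_3$, and $a\leq b$ means that $a_i\leq b_i$ for all $i$. The space of forms of degree $j$ in $\CC[x_1,x_2,x_3]$ is denoted by $S_j$.

\section{Preliminaries}\label{tools}

\subsection{Pfaffians}
Let $A$ be a skew-symmetric $2n\times2n$ matrix over a commutative $\CC$-algebra, and associate with it the $2$-vector $\omega=\sum_{i<j}A_{ij}\,e_i\wedge e_j$. The coordinates of $\omega^r/r!$ in the standard basis are the Pfaffians of the principal $2r\times2r$ submatrices of $A$. For $r=n$ we get $\Pf A$. For $r=n-1$ we get the \emph{submaximal Pfaffians}. We use three standard facts.

\begin{itemize}
\item[(P1)] We have $\det A=(\Pf A)^2$. There is a skew-symmetric matrix $A^*$, whose off-diagonal entries are the submaximal Pfaffians up to sign, such that $A^*A=AA^*=(\Pf A)I$.
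\item[(P2)] Over $\CC$, the rank of $A$ is even, and it is at least $2r$ if and only if $\omega^r\neq0$.
\item[(P3)] If a principal submatrix $A'$ of order $2n-2$ is invertible, then $A$ is congruent to $A'\oplus\left(\begin{smallmatrix}0&h\\-h&0\end{smallmatrix}\right)$, where $h$ is a unit multiple of $\Pf A$.
\end{itemize}

\subsection{Sheaves on the plane}
Write $\OO$ for the structure sheaf of $\PP^2=\PP^2(\CC)$. We need only the following facts \cite[III.2.7 and III.5.1]{Har}. For every $j$ we have $H^0(\OO(j))=S_j$ and $H^1(\OO(j))=0$. For $j\geq-2$ we have $H^2(\OO(j))=0$. Finally, $H^2$ vanishes for every sheaf on a curve.

\subsection{Multi-affine polynomials}
A polynomial is \emph{multi-affine} if it has degree at most one in each variable. For a polynomial $P$ on $\CC^E$, let $\Sigma(P)\subseteq\CC^E$ be the common zero set of $P$ and its first partial derivatives.

\begin{lemma}\label{singular}
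Let $P\neq0$ be multi-affine. Then $\Sigma(P)$ has codimension at least two. If $P$ is irreducible and involves every variable, then $\Sigma(P)$ has codimension at least three.
\end{lemma}

\begin{proof}
A multi-affine polynomial has no repeated factor. So it defines a reduced hypersurface, which is smooth outside a subset of codimension at least two in $\CC^E$.

Now let $P$ be irreducible and involve every variable. Suppose that $\Sigma(P)$ has an irreducible component $W$ of codimension two. Fix a variable $t_e$ and write $P=t_eP_1+P_0$, where $P_0$ and $P_1$ do not involve $t_e$. Since $P_1=\partial P/\partial t_e$, both $P_0$ and $P_1$ vanish on $W$. They have no common factor, so their common zero set has codimension at least two, and $W$ is one of its components. This zero set is a cylinder in the direction of $t_e$, and hence so is $W$. As $e$ was arbitrary, $W=\CC^E$, a contradiction.
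\end{proof}

\subsection{Chords of an even cycle}
Let $Z$ be an even cycle whose vertices are painted black and white alternately. Call a set $W\subseteq V(Z)$ \emph{alternating} if its vertices, taken in cyclic order, are alternately black and white. Deleting a non-empty alternating set leaves paths of even order, so $Z-W$ has a perfect matching.

The next lemma is well known. It underlies, for instance, Bogdanov's observation \cite{Bog} that three perfect matchings on more than four vertices always create a further one.

\begin{lemma}\label{chords}
Let a non-empty alternating set $W$ be partitioned into pairs. Then either some pair is an alternating set, or $|W|/2$ is even and the union of some two pairs is an alternating set.
\end{lemma}

\begin{proof}
Suppose that no pair has one black and one white vertex. Then the $|W|/2$ black vertices of $W$ are paired among themselves, so $|W|/2$ is even. Choose a pair $\{v,w\}$ and an arc of $Z$ from $v$ to $w$ containing as few vertices of $W$ as possible. Say that $v$ and $w$ are black. The first vertex of $W$ after $v$ on this arc is white, and by minimality its partner lies outside the arc. These four vertices form an alternating set.
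\end{proof}

\section{Proof of Theorem \ref{exact}}\label{proof-exact}

The case $n=1$ is trivial, so let $n\geq2$. We use the Pfaffian encoding of matchings that goes back to Tutte \cite{Tut} and Lov\'asz \cite{Lov}.

Assign to each vertex $v$ a vector $u_v\in\CC^{2n}$ in such a way that any $2n$ of these vectors are linearly independent. Orient the edges arbitrarily, and put $\omega_e=u_v\wedge u_w$ for $e=vw$. For $t=(t_e)_{e\in E}$, let $B(t)$ be the skew-symmetric $2n\times2n$ matrix associated with $\omega(t)=\sum_e t_e\omega_e$. The $\omega_e$ commute, and the product of two of them is zero when the edges meet. Therefore
\begin{equation}\label{expansion}
\frac{\omega(t)^r}{r!}=\sum_{N}\Big(\prod_{e\in N}t_e\Big)\bigwedge_{e\in N}\omega_e ,
\end{equation}
where $N$ runs over the $r$-matchings of $G$. In particular $P(t)=\Pf B(t)$ is multi-affine, and its monomials correspond exactly to the $n$-matchings of $G$.

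For $y\in\CC^E$, let $A_y(x)$ be the matrix obtained from $B(t)$ by the substitution $t_e=y_ex_{c(e)}$. Its entries are linear forms in $x=(x_1,x_2,x_3)$. The theorem rests on two propositions.

\begin{prop}\label{rank}
If $G$ is indecomposable, then there is $y\in\CC^E$ such that $\Pf A_y$ is not identically zero and $A_y(x)$ has rank at least $2n-2$ at every point $x\in\PP^2$.
\end{prop}

\begin{prop}\label{span}
Let $A$ be a skew-symmetric $2n\times2n$ matrix with entries in $S_1$, where $n\geq2$. Suppose that $\Pf A$ is not identically zero and that $A(x)$ has rank at least $2n-2$ at every point $x\in\PP^2$. Then the submaximal Pfaffians of $A$ span $S_{n-1}$.
\end{prop}

Take $y$ from Proposition \ref{rank}, and let $|a|=n-1$. By Proposition \ref{span}, the monomial $x_1^{a_1}x_2^{a_2}x_3^{a_3}$ is a linear combination of submaximal Pfaffians of $A_y$. Hence it occurs with a non-zero coefficient in one of them. By \eqref{expansion} with $r=n-1$, the exponent vector of every such monomial is the type of a matching in $G$. \qed

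\section{Proof of Proposition \ref{rank}}\label{proof-rank}

\begin{claim}\label{irreducible}
The polynomial $P$ is irreducible and involves every variable.
\end{claim}

\begin{proof}
Each edge lies in one of the $n$-matchings $M_i$, so every variable occurs. Suppose that $P=P'P''$ with non-constant factors. Since $P$ is multi-affine, the variables of $P'$ and of $P''$ form a partition $E=E'\cup E''$. Thus the monomials of $P$ are exactly the products of a monomial of $P'$ with a monomial of $P''$.

It follows that any edge of $E'$ and any edge of $E''$ lie in a common matching. So $E'$ and $E''$ are vertex-disjoint. Both factors are homogeneous, so each $M_i$ has $\deg P'$ edges in $E'$ and $\deg P''$ edges in $E''$. This makes $G$ decomposable, a contradiction.
\end{proof}

For a non-empty set $I\subseteq\{1,2,3\}$, let $E_I$ be the set of edges whose colour is in $I$. Let $P_I$ be the polynomial on $\CC^{E_I}$ obtained from $P$ by setting the other variables to zero. It is multi-affine, and it is non-zero because $E_I$ contains an $n$-matching. By Lemma \ref{singular} and Claim \ref{irreducible},
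\begin{equation}\label{codim}
\dim\Sigma(P_I)\leq|E_I|-|I| .
\end{equation}

Suppose that $A_y(x)$ has rank at most $2n-4$ at a point $x\in\PP^2$. Let $I=\{i:x_i\neq0\}$, scale $x$ so that its first non-zero coordinate is $1$, and put $t_e=y_ex_{c(e)}$. By (P2) we have $\omega(t)^{n-1}=0$. Since
\[
\frac{\partial}{\partial t_e}\,\frac{\omega(t)^n}{n!}=\omega_e\wedge\frac{\omega(t)^{n-1}}{(n-1)!},
\]
the polynomial $P$ and all its first partial derivatives vanish at $t$. Hence $(t_e)_{e\in E_I}\in\Sigma(P_I)$.

Consequently $(y_e)_{e\in E_I}$ lies in the image of the map
\[
\Sigma(P_I)\times(\CC\setminus\{0\})^{|I|-1}\to\CC^{E_I},\qquad (t,x)\mapsto(t_e/x_{c(e)})_{e\in E_I}.
\]
By \eqref{codim}, this image has dimension at most $|E_I|-1$. There are only seven sets $I$, so the rank condition holds for all $y$ outside a proper closed subset of $\CC^E$.

Choose such a $y$ with all coordinates non-zero. Then $x_1^n$ has a non-zero coefficient in $\Pf A_y$, because $M_1$ is the only $n$-matching of type $(n,0,0)$. \qed

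\section{Proof of Proposition \ref{span}}\label{proof-span}

The description of a Pfaffian curve by a bundle of rank two is classical; see Beauville \cite{Bea}. The argument that follows it is a standard regularity argument. We give the details because our curve may be singular or reducible.

\subsection*{The bundle}
Put $f=\Pf A$, and let $C\subseteq\PP^2$ be the subscheme defined by $f$. Since $\det A=f^2\neq0$, there is an exact sequence
\begin{equation}\label{resolution}
0\longrightarrow\OO(-1)^{2n}\stackrel{A}{\longrightarrow}\OO^{2n}\longrightarrow\EE\longrightarrow0
\end{equation}
defining a sheaf $\EE$. The long exact sequences of \eqref{resolution} and of its twist by $\OO(-1)$ give
\begin{equation}\label{vanishing}
H^0(\EE)=\CC^{2n}\qquad\text{and}\qquad H^1(\EE(-1))=0 .
\end{equation}
By the rank assumption and (P2), near each point of $\PP^2$ some principal submatrix of order $2n-2$ is invertible. So (P3) shows that $\EE$ is a locally free $\OO_C$-module of rank two.

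Consider the alternating pairing $\OO^{2n}\times\OO^{2n}\to\OO(n-1)$ given by $(\xi,\eta)\mapsto\xi^{\mathsf T}A^*\eta$. By (P1), its value is divisible by $f$ whenever $\xi$ or $\eta$ is in the image of $A$. It therefore induces a map
\[
\phi:\textstyle\bigwedge^2\EE\longrightarrow\OO_C(n-1).
\]
At each point some entry of $A^*$ is non-zero, so $\phi$ is surjective. Both sheaves are line bundles on $C$, so $\phi$ is an isomorphism. It sends the wedge products of the standard sections of $\EE$ to the restrictions of the entries of $A^*$.

\subsection*{Multiplying sections}
Tensoring \eqref{resolution} with $\EE$ gives an exact sequence
\[
\EE(-1)^{2n}\longrightarrow\EE^{2n}\longrightarrow\EE\otimes\EE\longrightarrow0
\]
of sheaves on $C$. Let $\KK$ be the image of the first map and $\KK'$ its kernel. In the exact sequence
\[
H^1(\EE(-1))^{2n}\longrightarrow H^1(\KK)\longrightarrow H^2(\KK'),
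\]
the first term is zero by \eqref{vanishing}, and the last is zero because $C$ is a curve. Thus $H^1(\KK)=0$, and the multiplication map
\[
H^0(\EE)\otimes H^0(\EE)=H^0(\EE^{2n})\longrightarrow H^0(\EE\otimes\EE)
\]
is surjective. In characteristic zero the quotient map $\EE\otimes\EE\to\bigwedge^2\EE$ splits, so it is surjective on global sections too. Applying $\phi$, we find that the restrictions of the entries of $A^*$ span $H^0(\OO_C(n-1))$.

Hence every $g\in S_{n-1}$ is congruent modulo $f$ to a linear combination of submaximal Pfaffians. Since $\deg f=n$, it is equal to that combination. \qed

\section{Proof of Theorem \ref{full}}\label{proof-full}

Suppose that $|a|\geq2n-1$ and that no $n$-matching has type at most $a$. Throughout this section $\{i,j,l\}=\{1,2,3\}$. Considering $M_l$, we see that $a_l\leq n-1$. Therefore
\begin{equation}\label{pairs}
a_i+a_j\geq n .
\end{equation}
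Call an $n$-matching \emph{$i$-heavy} if it has more than $a_i$ edges of colour $i$. By assumption and \eqref{pairs}, each $n$-matching is $i$-heavy for exactly one $i$. The matching $M_i$ is $i$-heavy.

\begin{claim}\label{swap}
If an $n$-matching $N'$ is obtained from an $i$-heavy $n$-matching by replacing one edge, then $N'$ is $i$-heavy.
\end{claim}

\begin{proof}
It has at least $a_i$ edges of colour $i$. So for $j\neq i$ it has at most $n-a_i\leq a_j$ edges of colour $j$, and it is not $j$-heavy.
\end{proof}

\subsection*{A minimal triple}
Choose an $i$-heavy $n$-matching $N_i$ for each $i$ so that $H=N_1\cup N_2\cup N_3$ has as few edges as possible. Counting the edges of $H$ by colour gives
\begin{equation}\label{lower}
|H|\geq(a_1+1)+(a_2+1)+(a_3+1)\geq2n+2 .
\end{equation}

We may assume that the three matchings cover the same vertex set $U$. Indeed, if $V(N_2)\neq V(N_1)$, then some edge $e\in N_1$ has an end that is not covered by $N_2$. The edge $e$ meets at most one edge of $N_2$, and such an edge is not in $N_1$. So we can add $e$ to $N_2$ and delete an edge of $N_2\setminus N_1$. By Claim \ref{swap} the result is still $2$-heavy, and $|N_1\cap N_2|$ has increased. Repeat this until $V(N_2)=V(N_1)$, and then treat $N_3$ in the same way. No new edge enters the union, so by minimality $H$ is unchanged.

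Let $Q_i=N_i\setminus(N_j\cup N_l)$. These sets are non-empty because $|H|>2n$. By minimality, every $i$-heavy $n$-matching in $H$ contains $Q_i$. Hence
\begin{equation}\label{private}
\text{every perfect matching of $H$ contains one of $Q_1,Q_2,Q_3$.}
\end{equation}

\begin{claim}\label{cycle}
Each symmetric difference $N_i\triangle N_j$ is a single cycle.
\end{claim}

\begin{proof}
It is a disjoint union of cycles. Two consecutive edges cannot both lie in $N_l$, so each cycle meets $Q_i\cup Q_j$. If there are at least two cycles, we can therefore find $e\in Q_i$ and $e'\in Q_j$ on different cycles. Then $N_i\cup N_j$ contains a perfect matching that avoids $e$, $e'$ and $Q_l$. This contradicts \eqref{private}.
\end{proof}

\subsection*{The shape of the union}
There are three kinds of vertices in $H$.
\begin{itemize}
\item A vertex of degree one lies on an edge common to all three matchings.
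\item A vertex of degree two lies on an edge of some $Q_i$ and on an edge of $N_j\cap N_l$.
\item A vertex of degree three lies on one edge of each $Q_i$.
\end{itemize}
Let $s$ and $b$ be the numbers of vertices of degree one and three. Then
\begin{equation}\label{count}
|H|=2n+(b-s)/2 ,
\end{equation}
so $b\geq4$ by \eqref{lower}.

Start at a vertex of degree three, leave along its edge in $Q_i$, and continue through vertices of degree two. The edges traversed lie alternately in $Q_i$ and in $N_j\cap N_l$. We arrive along an edge of $Q_i$ at a different vertex of degree three. Call this path an \emph{$i$-thread}. It has odd length, and for each $i$ the $i$-threads pair up the vertices of degree three.

\begin{claim}\label{four}
We have $b=4$, and $G$ is not bipartite.
\end{claim}

\begin{proof}
The cycle $Z=N_1\triangle N_2$ passes through all vertices of degree three, and it consists of the $1$-threads and the $2$-threads. These have odd length, so the vertices of degree three form an alternating set on $Z$. The vertices off $Z$ are matched by $N_1\cap N_2$, and they include the inner vertices of the $3$-threads.

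By Lemma \ref{chords}, there are one or two $3$-threads whose ends form an alternating set $W$. Define a perfect matching $N$ of $H$ as follows. Take $N_3$ on these threads, a perfect matching of $Z-W$, and $N_1\cap N_2$ on the remaining vertices.

At a vertex of $W$, the matching $N$ omits an edge of $Q_1$ and an edge of $Q_2$. By \eqref{private} it contains $Q_3$, so the chosen threads are all of the $3$-threads. Since $b\geq4$, we conclude that $b=4$.

The same argument shows that the ends of a single $3$-thread cannot form an alternating set. So they are at even distance on $Z$, and the thread lies on an odd cycle.
\end{proof}

Comparing \eqref{count} with \eqref{lower}, we now get $s=0$ and $|H|=2n+2$. Thus equality holds throughout \eqref{lower}. This means that $|a|=2n-1$, and that
\begin{equation}\label{tight}
\text{$H$ has exactly $a_i+1$ edges of colour $i$, and all of them lie in $N_i$.}
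\end{equation}
In particular every edge of $Q_i$ has colour $i$. Also $|Q_i|\geq2$, since $Q_i$ covers the four vertices of degree three.

\subsection*{The parity}
We first show that every edge of $G$ lies inside $U$. Suppose that an edge $e$ of colour $i$ has an end outside $U$. If its other end is in $U$, then that end has degree at least two in $H$, so it lies on an edge $e'\in H$ of some colour $j\neq i$. If both ends are outside $U$, let $e'$ be any edge of $H$ of a colour $j\neq i$. In either case $e'\in N_j$ by \eqref{tight}. Replacing $e'$ by $e$ in $N_j$ gives a matching with only $a_j$ edges of colour $j$, contrary to Claim \ref{swap}. Hence each $M_i$ is a perfect matching of $U$.

\begin{claim}\label{parity}
The number $n-1-a_l$ is even. If it is positive, then $N_i\cap N_j=\emptyset$.
\end{claim}

\begin{proof}
By symmetry let $l=3$, and assume that $n-1-a_3>0$. Let $W$ be the set of vertices covered by the $n-1-a_3$ edges of $N_3\setminus M_3$. By \eqref{tight} each of these edges lies in $N_1$ or $N_2$, and it does not lie in both because $s=0$. So they are disjoint edges of $Z=N_1\triangle N_2$, and $W$ is an alternating set.

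No edge of $H$ of colour $3$ meets $W$. So each vertex of $W$ lies on an edge of $H$ of colour $1$ and on one of colour $2$. The edges of $M_3\setminus N_3$ partition $W$ into pairs.

Suppose that the ends of $r\geq1$ of these edges form an alternating set $W'$. Take these $r$ edges, a perfect matching of $Z-W'$, and $N_1\cap N_2$. This is an $n$-matching $N$. Its edges of colours $1$ and $2$ lie in $H$, and it omits an edge of $H$ of each of these colours. By \eqref{tight}, it is neither $1$-heavy nor $2$-heavy. So it is $3$-heavy. Since $N$ avoids $Q_3$, we obtain
\[
a_3+1\leq|N\cap M_3|\leq r+(a_3+1)-|Q_3| ,
\]
and therefore $r\geq|Q_3|\geq2$.

Thus the first alternative of Lemma \ref{chords} cannot occur. It follows that $|W|/2=n-1-a_3$ is even, and that we may take $r=2$. Hence $|Q_3|=2$, so $Q_3$ covers only the four vertices of degree three. An end of an edge of $N_1\cap N_2$ would have degree two and be covered by $Q_3$. So there is no such edge.
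\end{proof}

The three numbers $n-1-a_l$ are even and their sum is $n-2$. So $n$ is even and every $a_l$ is odd. If $a_2$ and $a_3$ are both less than $n-1$, then $N_1$ is disjoint from $N_2$ and $N_3$ by Claim \ref{parity}. In that case $N_1=Q_1\subseteq M_1$, and $a_1=n-1$ by \eqref{tight}. This proves \eqref{exception}.

\subsection*{The exceptions}
Let $n$ be even. Take vertices $p_h,v_h,w_h,q_h$ for $h$ modulo $n/2$, and put
\[
M_1=\bigcup_h\{v_hw_h,\,q_hp_{h+1}\},\qquad
M_2=\bigcup_h\{p_hv_h,\,q_hw_h\},\qquad
M_3=\bigcup_h\{p_hw_h,\,q_hv_h\}.
\]
For $n=2$ this is $K_4$. Each set $\{p_h,v_h,w_h,q_h\}$ has even size, so a perfect matching uses either all of the edges $q_hp_{h+1}$ or none of them. In the first case it is $M_1$. In the second case it agrees with $M_2$ or with $M_3$ on each of these sets, so its type is $(0,2r,n-2r)$ for some $r$. None of these types is at most $(n-1,a_2,a_3)$ when $a_2$ and $a_3$ are odd and $a_2+a_3=n$. Up to order, these are all the triples satisfying \eqref{exception}. \qed

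\begin{remark}
Take two disjoint copies of this example, so that each colour has $2n$ edges. A matching of size $2n-1$ is perfect on one of the copies. So no matching has type $(n-1,a_2,a_3)$, although this triple has sum $2n-1$. Thus indecomposability cannot be dropped from Theorem \ref{exact}, nor can the hypothesis on the union be dropped from Theorem \ref{rainbow}(4).
\end{remark}

\section{Application to rainbow matching problems}\label{applications}

\begin{proof}[Proof of Theorem \ref{rainbow}]
Let the family consist of $a_i$ copies of $M_i$ for $i=1,2,3$, so that $|a|=m$. If there are fewer than three distinct members, repeat one of them with multiplicity zero. Every matching in $G$ of type at most $a$ is rainbow. Part (1) is therefore immediate from Theorem \ref{full}.

For the other parts, write $G$ as a vertex-disjoint union of indecomposable pieces $G_1,\dots,G_r$. Let $G_h$ have $n_h$ edges of each colour, where $1\leq n_1\leq\dots\leq n_r$. We regard $a$ as a budget and treat the pieces in this order. To \emph{complete} $G_h$ means to choose an $n_h$-matching in it whose type is at most the current budget, and to subtract that type from the budget.

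For (2), when we reach $G_h$ with $h<r$, the budget has sum $n_h+\dots+n_r\geq2n_h$. So Theorem \ref{full} completes $G_h$. The final budget has sum $n_r$. Lower one of its positive entries by one and apply Theorem \ref{exact} to $G_r$. Altogether we have chosen $n-1$ edges.

For (4), the connected case is Theorem \ref{exact}. In the bipartite case, the budget at $G_h$ with $h<r$ has sum at least $2n_h-1$, so Theorem \ref{full} completes $G_h$. The final budget has sum $n_r-1$, and Theorem \ref{exact} realizes it in $G_r$.

For (3), if $r=1$ we apply Theorem \ref{exact} to $a+(1,0,0)$ and delete an edge of colour $1$. Let $r\geq2$. The budget at $G_h$ with $h\leq r-2$ has sum at least $3n_h-2$. This is at least $2n_h$ if $n_h\geq2$, and it equals $2n_h-1$ if $n_h=1$. In both cases Theorem \ref{full} completes $G_h$. The remaining budget has sum $(n_{r-1}-1)+(n_r-1)$. Split it into two triples with sums $n_{r-1}-1$ and $n_r-1$, and apply Theorem \ref{exact} to the last two pieces.
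\end{proof}

\section{Final Remarks}\label{finals}

Conjectures \ref{conj-drisko} and \ref{conj-ab} remain open for four or more distinct matchings, and each of our proofs uses the number three in an essential way.

A single matrix has $\binom{2n}{2}$ submaximal Pfaffians, whereas the forms of degree $n-1$ in four variables have dimension $\binom{n+2}{3}$. The second number is larger for $n\geq9$, so Proposition \ref{span} has no direct analogue for four colours. On the other hand, we used only one weight vector $y$. With any number of colours, a type of sum $n-1$ is attained if and only if the corresponding monomial lies in the span of the submaximal Pfaffians of all the matrices $A_y$. It would be interesting to control this larger span.

In Section \ref{proof-full}, inequality \eqref{pairs} ensured that each matching is heavy in only one colour, and this fails for more colours. In the language of \cite{HL}, that section studies a smallest union of three minimal non-faces of the non-matching complex, one of each kind, and finds that it has only $2n+2$ edges. A similar bound for unions of more non-faces would be a natural next step towards Conjecture \ref{conj-drisko}.

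\end{document}
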